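\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\X}{\mathsf X}
\newcommand{\MTL}{\mathcal{MTL}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\view}{\mathrm{view}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\sk}{\mathfrak s}

\begin{document}
\title{A complete proof system for Metric Temporal Logic over finite timed words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Metric Temporal Logic ($\MTL$) extends linear temporal logic by attaching time intervals to its modalities. Over finite timed words it has been known to be decidable for twenty years, even with punctual constraints such as `exactly one time unit later'. The known complete proof systems for real time, however, exclude such constraints.

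We give a Hilbert calculus for $\MTL$, punctuality included, and prove it sound and complete over finite words with strictly increasing real time stamps. Its only unusual ingredient is the diagonalization rule of provability logic. We also show that no finite set of axioms and truth-preserving rules can take the place of this rule.
\end{abstract}

\section{Introduction}

Metric Temporal Logic ($\MTL$) was introduced by Koymans \cite{koymans} as a language for specifying real-time systems. Its formulas are commonly interpreted over \emph{timed words}, which are sequences of events carrying real time stamps. A typical specification is
\[\Box(p\to\Diamond_{\{1\}}q),\]
which says that each $p$-event is followed by a $q$-event exactly one time unit later. Constraints of this kind are called \emph{punctual}. They allow arbitrarily much information to be copied from one unit of time to the next, and were long thought to make the logic undecidable. Ouaknine and Worrell \cite{ow} showed that over finite words $\MTL$ is in fact decidable, though not primitive recursive.

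This raises the question of which principles account for the valid formulas. To the best of our knowledge, no complete deductive system has been given for $\MTL$ over timed words. The results for neighboring logics are as follows.

\begin{description}
\item[Abstract metric time.] Koymans \cite{koymans} gives sound axioms for his operators. Montanari and de Rijke \cite{mdr} prove completeness theorems for two-sorted structures in which distances range over an arbitrary (ordered) abelian group.
\item[Discrete time.] Henzinger \cite{half} gives a complete axiomatization for timed propositional temporal logic with integer time stamps.
\item[Real time without punctuality.] Banning singleton intervals yields Metric Interval Temporal Logic \cite{afh}. Schobbens, Raskin and Henzinger \cite{srh} axiomatize it, with past operators and in the state-based semantics, by translating it into event clock logic. Theirs is the closest result to ours, but the translation does not extend to punctual formulas. An infinitary variant of a fragment of this logic is studied in \cite{bm}.
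\item[Real time with punctuality.] The decidability result of \cite{ow} is fragile. It fails for infinite words \cite{faulty}, and it also fails if past operators are added or if formulas are evaluated at all real instants (see \cite{ow}).
\end{description}

In this paper we axiomatize $\MTL$ over finite timed words, where, as in \cite{ad}, time stamps increase strictly. The axioms are simple: apart from basic facts about `until' on finite words, they say that distances add up and that time is linear. To these we add the \emph{diagonalization rule} of provability logic \cite{smorynski}, which allows one to define a fresh variable by recursion. For each bound on the constants, the calculus has finitely many schemes. We prove that it is complete (Theorem \ref{complete}), and that completeness is lost if diagonalization is traded for any finite set of ordinary axioms and rules (Theorem \ref{nonfin}).

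A consistent formula easily yields a finite sequence of maximal consistent sets. The difficulty is that there may be no correct way to give this sequence time stamps, since a single unit of time can contain more punctual obligations than any fixed formula can keep track of. We therefore read the sequence from right to left, assigning times to only a bounded number of positions, and maintain the invariant that everything compatible with this partial information occurs in some actual timed word. Higman's lemma provides the bound. Diagonalization provides names for the chosen positions, so that the axioms can be applied to them.

Several of our tools come from earlier work. Applying Higman's lemma to obligations ordered by their fractional parts is the method of \cite{ow,lw}, and our sketches are a timed relative of the simple regular expressions of \cite{abdulla}. Fern\'andez-Duque \cite{dtl} used a well-quasi-order to obtain a finite invariant in a completeness proof for dynamic topological logic. Fresh variables that record the run of an automaton appear in Reynolds' axiomatization of $\mathrm{CTL}^\ast$ \cite{reynolds}.

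We proceed as follows. Sections \ref{seclogic} and \ref{secax} present the logic and the calculus, and Section \ref{sectrace} deals with untimed reasoning. The next three sections are purely semantic: Section \ref{secview} introduces views, Section \ref{secsketch} introduces sketches, and Section \ref{secbound} shows that sketches can be kept small. Section \ref{secfit} links sketches with the axioms, and Section \ref{secname} constructs the names. Completeness is proved in Section \ref{seccomp} and the negative result in Section \ref{secneg}. Section \ref{secconc} lists some remaining questions.

\section{Metric Temporal Logic}\label{seclogic}

A \emph{constraint} is a non-empty interval $I\subseteq(0,\infty)$ with endpoints in $\mathbb N\cup\{\infty\}$. Singletons are allowed. Formulas are built from $\top$ and countably many propositional variables using $\neg$, $\wedge$ and a binary modality $\U_I$ for each constraint $I$. For $c\geq1$, we let $\mathsf L_c$ be the set of formulas in which all finite endpoints are at most $c$.

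\begin{definition}[timed word]
A \emph{timed word} is a finite sequence $w=\langle V_i,\tau_i\rangle_{i\leq n}$, where each $V_i$ is a set of variables and $\tau_0<\dots<\tau_n$ are real numbers. We say that $w$ \emph{starts at} $\tau_0$.

A variable $p$ holds at position $i$ if $p\in V_i$, and the Boolean connectives have their usual meaning. The formula $\alpha\U_I\beta$ holds at $i$ if there is $j>i$ such that $\tau_j-\tau_i\in I$, $\beta$ holds at $j$, and $\alpha$ holds at all positions strictly between $i$ and $j$.
\end{definition}

A formula $\varphi$ is \emph{valid}, written $\models\varphi$, if it holds at every position of every timed word. We omit the subscript $(0,\infty)$, read $\alpha\U_\varnothing\beta$ as $\bot$, and let $\U_I$ bind more tightly than $\wedge$ and $\vee$. We also abbreviate
\[\X\varphi=\bot\U\varphi,\qquad\Diamond_I\varphi=\top\U_I\varphi,\qquad\Box_I\varphi=\neg\Diamond_I\neg\varphi,\]
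\[\Diamond^+\varphi=\varphi\vee\Diamond\varphi,\qquad\Box^+\varphi=\varphi\wedge\Box\varphi.\]

A \emph{retiming} is an increasing bijection $f:\mathbb R\to\mathbb R$ with $f(t+1)=f(t)+1$ for all $t$. It does not change how the difference of two reals compares with an integer. Hence applying it to the time stamps of a word preserves the truth of all formulas. We call two reals \emph{congruent} if their difference is an integer.

\section{The proof system}\label{secax}

For constraints $I,J$, put
\[I+J=\{s+t:s\in I,\ t\in J\},\qquad J-I=\{t>0:s+t\in J\text{ for some }s\in I\}.\]
The first set is a constraint, and the second is a constraint or empty. The calculus has the following schemes and rules.

\begin{description}
\item[$\mathsf{Taut}$] Instances of propositional tautologies.
\item[$\mathsf{Mon}$] $\Box(\alpha\to\gamma)\wedge\Box(\beta\to\eta)\to(\alpha\U_I\beta\to\gamma\U_I\eta)$
\item[$\mathsf{Or}$] $\alpha\U_I(\beta\vee\gamma)\to\alpha\U_I\beta\vee\alpha\U_I\gamma$
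\item[$\mathsf{Fix}$] $\alpha\U\beta\leftrightarrow\X(\beta\vee(\alpha\wedge\alpha\U\beta))$
\item[$\mathsf{Fin}$] $\Box^+(\alpha\to\X\alpha)\to\neg\alpha$
\item[$\mathsf{Split}$] $\alpha\U_{I\cup J}\beta\leftrightarrow\alpha\U_I\beta\vee\alpha\U_J\beta$, if $I\cup J$ is a constraint
\item[$\mathsf{Sum}$] $\Diamond_I\Diamond_J\alpha\to\Diamond_{I+J}\alpha$
\item[$\mathsf{Lin}$] Linearity:
\begin{align*}
\alpha\U_I\beta\wedge\gamma\U_J\eta\ \to\ &(\alpha\wedge\gamma)\U_{I\cap J}(\beta\wedge\eta)\\
&\vee(\alpha\wedge\gamma)\U_I(\beta\wedge\gamma\wedge\gamma\U_{J-I}\eta)\\
&\vee(\alpha\wedge\gamma)\U_J(\eta\wedge\alpha\wedge\alpha\U_{I-J}\beta)
\end{align*}
\item[$\mathsf{MP}$] From $\alpha$ and $\alpha\to\beta$ infer $\beta$.
\item[$\mathsf{Nec}$] From $\alpha$ infer $\Box\alpha$.
\item[$\mathsf{Diag}$] From $\Box^+(q\leftrightarrow\theta)\to\varphi$ infer $\varphi$, provided that the variable $q$ does not occur in $\varphi$ and occurs in $\theta$ only within the scope of modalities.
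\end{description}

The scheme $\mathsf{Lin}$ is a metric version of the linearity axiom of Burgess \cite{burgess}. We write $\vdash$ for derivability, and $\vdash_0$ for derivability without $\mathsf{Diag}$.

\begin{prop}[Soundness]\label{sound}
If $\vdash\varphi$, then $\models\varphi$.
\end{prop}

\begin{proof}
The disjuncts of $\mathsf{Lin}$ correspond to the three ways in which two witnesses can be ordered. The scheme $\mathsf{Fin}$ holds because $\X\alpha$ is false at the last position. The other axioms, $\mathsf{MP}$ and $\mathsf{Nec}$ are immediate.

For $\mathsf{Diag}$, note that the value of $\theta$ at a position depends on $q$ only through later positions. Thus in any word we can redefine $q$, from right to left, so that $q\leftrightarrow\theta$ holds everywhere. If the premise is valid then $\varphi$ holds throughout the new word, and hence throughout the old one.
\end{proof}

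From $\mathsf{Mon}$, $\mathsf{Or}$, $\mathsf{Split}$ and $\mathsf{Nec}$ it follows that $\alpha\U_I\beta$ is provably monotone in $\alpha$, $\beta$ and $I$, that $\vdash_0\neg(\alpha\U_I\bot)$, that each $\Box_I$ is a normal modality, and that provable equivalents may replace each other. We use these facts without comment. If every element of $I$ is below every element of $J$, then $I\cap J=I-J=\varnothing$, and $\mathsf{Lin}$ gives
\begin{equation}\label{ord}
\vdash_0\alpha\U_I\beta\wedge\gamma\U_J\eta\to(\alpha\wedge\gamma)\U_I(\beta\wedge\gamma\wedge\gamma\U\eta).
\end{equation}

\section{Traces}\label{sectrace}

From here through Section \ref{seccomp} we fix $c\geq1$ and consider only formulas and derivations in $\mathsf L_c$. Consistency refers to $\vdash_0$.

\begin{definition}[trace]
Let $\Psi$ be a finite set of formulas closed under subformulas. A \emph{$\Psi$-trace} is a sequence $\Gamma_0,\dots,\Gamma_n$ of maximal consistent sets such that, for each $i\leq n$ and each $\alpha\U\beta\in\Psi$,
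\begin{equation}\label{T}
\alpha\U\beta\in\Gamma_i\iff\exists j>i\ \big(\beta\in\Gamma_j\text{ and }\alpha\in\Gamma_k\text{ whenever }i<k<j\big).
\end{equation}
We write $i\Vdash\chi$ for $\chi\in\Gamma_i$.
\end{definition}

Condition (\ref{T}) concerns only the constraint $(0,\infty)$. The next lemma is proved as for untimed temporal logic (compare \cite{lp}).

\begin{lemma}\label{trace}
If $\chi\in\Psi$ is consistent, there is a $\Psi$-trace with $0\Vdash\chi$.
\end{lemma}

\begin{proof}
The \emph{description} $[\Gamma]$ of a maximal consistent set $\Gamma$ is the conjunction of those members of $\Psi$, and negations of members of $\Psi$, which lie in $\Gamma$. There are finitely many descriptions, and their disjunction is derivable. Write $\Gamma\rightsquigarrow\Delta$ if $\X[\Delta]\in\Gamma$. This depends on $\Delta$ only through $[\Delta]$, and by $\mathsf{Or}$ such a $\Delta$ exists whenever $\X\top\in\Gamma$.

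Call a description \emph{terminating} if it describes some set from which a finite $\rightsquigarrow$-path leads to a set without $\X\top$. Let $\theta$ be the disjunction of the other descriptions. If $\theta\in\Gamma$, then $\X\top\in\Gamma$, so $\Gamma\rightsquigarrow\Delta$ for some $\Delta$, and $[\Delta]$ is not terminating. Thus $\vdash_0\theta\to\X\theta$, and so $\vdash_0\neg\theta$ by $\mathsf{Nec}$ and $\mathsf{Fin}$. It follows that there is a path $\Gamma_0\rightsquigarrow\dots\rightsquigarrow\Gamma_n$ with $\chi\in\Gamma_0$ and $\X\top\notin\Gamma_n$.

By $\mathsf{Lin}$ we have $\vdash_0\X\alpha\wedge\X\beta\to\X(\alpha\wedge\beta)$. So for $i<n$ and any Boolean combination $\psi$ of members of $\Psi$, $\X\psi\in\Gamma_i$ if and only if $\psi\in\Gamma_{i+1}$. Now (\ref{T}) follows from $\mathsf{Fix}$ by downward induction on $i$.
\end{proof}

We divide $[0,\infty)$ into the \emph{regions}
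\[R_0=\{0\},\quad R_1=(0,1),\quad R_2=\{1\},\quad\dots,\quad R_{2c}=\{c\},\quad R_{2c+1}=(c,\infty).\]
Write $\dia r\psi$ for $\Diamond_{R_r}\psi$ and $[r]\psi$ for $\Box_{R_r}\psi$ when $r\geq1$, and put $\dia0\psi=\psi$. A formula is \emph{normal} if its only modalities are $\U$ and $\dia1,\dots,\dia{2c}$.

\begin{lemma}\label{normal}
Every formula is $\vdash_0$-equivalent to a normal formula.
\end{lemma}

\begin{proof}
Let $I^<$ and $I^>$ consist of the positive reals lying below, respectively above, all of $I$. Put $\eta=\alpha\wedge\alpha\U\beta$. We claim that
\[\vdash_0\alpha\U_I\beta\leftrightarrow\alpha\U\beta\wedge\Box_{I^<}\eta\wedge\Diamond_I\beta,\]
and that the last conjunct can be omitted if $I$ is unbounded. This suffices, since $\mathsf{Split}$ breaks bounded constraints into regions.

From left to right, only $\Box_{I^<}\eta$ needs an argument, and by (\ref{ord}) the formula $\Diamond_{I^<}\neg\eta\wedge\alpha\U_I\beta$ implies $\Diamond(\neg\eta\wedge\eta)$.

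For the converse, Lemma \ref{trace} shows that $\vdash_0\alpha\U\beta\to\alpha\U(\beta\wedge\neg\eta)$, since in a trace we may take the last witness. By $\mathsf{Split}$ we get $\alpha\U_J(\beta\wedge\neg\eta)$ with $J$ one of $I^<$, $I$, $I^>$. The first case contradicts $\Box_{I^<}\eta$, and the second gives $\alpha\U_I\beta$. The third arises only for bounded $I$, and then $\Diamond_I\beta$ and (\ref{ord}) give $\alpha\U_I\beta$.
\end{proof}

\section{Views}\label{secview}

Fix a finite set $\Phi$ of normal formulas which contains $\top$ and is closed under subformulas. The constants $H$, $\Lambda$, $C$, $B$ and $K$ introduced below depend only on $\Phi$ and $c$.

A view records what can be seen of a word from a moment at or before its start.

\begin{definition}[view]
A \emph{view} is a subset of $\Phi\times\{0,\dots,2c\}$. If $w=\langle V_i,\tau_i\rangle_{i\leq n}$ and $x\leq\tau_0$, then $\view_w(x)$ is the view consisting of those $(\psi,r)$ such that $\psi$ holds at some position $i$ with $\tau_i-x\in R_r$.

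The \emph{even part} of a view consists of its pairs $(\psi,r)$ with $r$ even, and the \emph{odd part} of the rest. A \emph{label} is a view whose odd part is empty. The number of labels is $\Lambda$.
\end{definition}

For a view $v$ and $d\in\mathbb N$, put
\[v^{+d}=\{(\psi,r+2d):(\psi,r)\in v,\ r+2d\leq2c\}.\]
Then $\view_w(x-d)=\view_w(x)^{+d}$ for all $x\leq\tau_0$.

Given a view $u$, let $D_u$ be the set of finite sequences of views $v_1\dots v_\ell$, where $\ell\geq0$, for which there are reals $t-1<x_1<\dots<x_\ell<t$ and a word $w$ starting at $t$ such that
\[\view_w(t)=u\qquad\text{and}\qquad\view_w(x_j)=v_j\quad(1\leq j\leq\ell).\]
Any choice of such reals is mapped to any other by a retiming. Hence if a sequence belongs to $D_u$, a suitable word exists for \emph{every} choice of $t-1<x_1<\dots<x_\ell<t$.

\begin{lemma}\label{higman}
There is $H$ such that, for every view $u$, a sequence belongs to $D_u$ whenever all of its subsequences of length at most $H$ do.
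\end{lemma}

\begin{proof}
Higman's lemma \cite{higman} says that any set of finite sequences over a finite alphabet has finitely many minimal elements under the (scattered) subsequence order. Let $H$ bound the lengths of the minimal sequences outside $D_u$, for each of the finitely many $u$.
\end{proof}

\section{Sketches}\label{secsketch}

A sketch is a partial description of a word. It gives exact times for a few events, and for each gap between them it lists the labels that may occur there.

\begin{definition}[sketch]
A \emph{sketch} is a sequence $\sk=\langle t_k,a_k,G_k\rangle_{k\leq m}$, where $t_0<\dots<t_m$ are reals, called \emph{knots}, each $a_k$ is a label, and each $G_k$ is a set of labels. With $t_{m+1}=\infty$, put
\[A(t)=\begin{cases}\varnothing&\text{if }t<t_0,\\ \{a_k\}&\text{if }t=t_k,\\ G_k&\text{if }t_k<t<t_{k+1}.\end{cases}\]
The \emph{window} of $\sk$ is the interval $W=(t_0-1,t_0)$.
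\end{definition}

We now say which views are compatible with a sketch. The odd part will be read off from the knots. The even part will be determined by the first event at an integer distance, if there is one.

\begin{definition}[permitted views]
Let $\sk$ be a sketch and $x\leq t_0$.
\begin{itemize}
\item $N(x)$ is the set of pairs $(\psi,r)$, with $r<2c$ odd, such that $(\psi,0)\in a_k$ and $t_k-x\in R_r$ for some $k$.
\item A number $d\in\mathbb N$ is \emph{clear} for $x$ if none of $x,x+1,\dots,x+d-1$ is a knot.
\item $\Pi(x)$ consists of the labels $a^{+d}$ such that $d\leq c$ is clear for $x$ and $a\in A(x+d)$, together with $\varnothing$ if $c+1$ is clear for $x$.
\item $\Perm(x)=\{N(x)\cup\pi:\pi\in\Pi(x)\}$.
\end{itemize}
\end{definition}

Note that $\Perm(t_0)$ has a single element, $u_\sk=N(t_0)\cup a_0$. When a second sketch $\sk'$ is present, we write $A'$, $N'$, $\Pi'$ and $\Perm'$ for its functions.

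\begin{lemma}\label{shift}
If $x\leq t_0$, then $\Perm(x-1)=\{v^{+1}:v\in\Perm(x)\}$.
\end{lemma}

\begin{proof}
There are no knots below $x$, so $N(x-1)=N(x)^{+1}$. Also $A(x-1)=\varnothing$, and $d+1$ is clear for $x-1$ exactly when $d$ is clear for $x$. Hence both $\Pi(x-1)$ and $\{\pi^{+1}:\pi\in\Pi(x)\}$ consist of the labels $a^{+(d+1)}$ with $d<c$ clear for $x$ and $a\in A(x+d)$, together with $\varnothing$ if $c$ is clear for $x$. In the second set, this last element comes from $A(x+c)$ if $x+c$ is a knot, and from $\varnothing\in\Pi(x)$ otherwise.
\end{proof}

\begin{definition}[realizability]
Let $\Seq(\sk)$ be the set of sequences $v_1\dots v_\ell$, including the empty one, such that $v_j\in\Perm(x_j)$ for some points $x_1<\dots<x_\ell$ of $W$. We say that $\sk$ is \emph{realizable} if $\Seq(\sk)\subseteq D_{u_\sk}$.
\end{definition}

The words witnessing realizability need not have events at all of the knots. They only have to present the right views.

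\begin{lemma}\label{realize}
Let $\sk$ be realizable, let $y_1,\dots,y_\ell\leq t_0$ be pairwise incongruent, and let $v_j\in\Perm(y_j)$. Then some word $w$ starting at $t_0$ has $\view_w(t_0)=u_\sk$ and $\view_w(y_j)=v_j$ for all $j$.
\end{lemma}

\begin{proof}
Write $y_j=x_j-d_j$, with $x_j\in(t_0-1,t_0]$ and $d_j\in\mathbb N$. The $x_j$ are distinct. By Lemma \ref{shift}, $v_j=u_j^{+d_j}$ for some $u_j\in\Perm(x_j)$, and $u_j=u_\sk$ if $x_j=t_0$. Realizability and retiming give a word starting at $t_0$ with view $u_\sk$ at $t_0$ and view $u_j$ at each $x_j$. Its view at $y_j$ is $v_j$.
\end{proof}

For $x\in W$, let $\Pre(x)$ be the set of sequences of length at most $H$ whose membership in $\Seq(\sk)$ is witnessed by points strictly below $x$.

\begin{lemma}\label{cells}
There is $C$ such that the window of any sketch can be partitioned into at most $C$ convex sets, called \emph{cells}, on each of which $N$ and $\Pre$ are constant.
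\end{lemma}

\begin{proof}
The set $\Pre(x)$ increases with $x$ and has bounded size, so it takes a bounded number of values, each on a convex set.

For $N$ we use an observation which will be needed again:
\begin{equation}\label{unit}
\parbox{0.8\textwidth}{if $x\leq y\leq z$ and $z-x<1$, then any open interval of length one containing $y$ contains $x$ or $z$.}
\end{equation}
For a fixed pair $(\psi,r)$, the set $\{x\in W:(\psi,r)\in N(x)\}$ is the intersection of $W$ with a union of open intervals of length one. By (\ref{unit}) its complement in $W$ is convex. So each pair divides $W$ into at most three convex sets, and we take a common refinement of all these partitions.
\end{proof}

Within a cell, the order and number of occurrences of views do not matter. The argument is familiar from Simon's work on piecewise testable languages \cite{simon}.

\begin{lemma}\label{saturate}
Let $\sk$ be realizable and let $x^-<x^+$ lie in one of its cells. Let $\sk'$ be a sketch with the same first knot, such that
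\begin{enumerate}
\item $\Perm'(x)=\Perm(x)$ for all $x\in(t_0-1,t_0]\setminus(x^-,x^+)$, and
\item if $x^-<x<x^+$, each member of $\Perm'(x)$ lies in $\Perm(y)$ for some $y\in[x^-,x^+)$.
\end{enumerate}
Then $\sk'$ is realizable.
\end{lemma}

\begin{proof}
We have $u_{\sk'}=u_\sk$, and $\Seq(\sk')$ is closed under subsequences. By Lemma \ref{higman}, it is enough to show that each $\sigma\in\Seq(\sk')$ of length at most $H$ lies in $\Seq(\sk)$.

Write $\sigma=\sigma_1\sigma_2\sigma_3$, according to whether the witnessing points are below $x^-$, in $[x^-,x^+)$, or at least $x^+$. Then $\sigma_1\in\Pre(x^-)$. Appending a term of $\sigma_2$ to a member of $\Pre(x^-)$ of length less than $H$ gives a member of $\Pre(x^+)$, which equals $\Pre(x^-)$. By induction, $\sigma_1\sigma_2\in\Pre(x^-)$. The points witnessing $\sigma_3$ in $\sk'$ also do so in $\sk$, and hence $\sigma\in\Seq(\sk)$.
\end{proof}

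\section{Extending and pruning sketches}\label{secbound}

We need to add knots on the left of a sketch, and to forget knots when there are too many. Forgetting a knot can make a number clear which was not clear before, and so permit new views. The third condition below keeps this under control. Put $B=C\Lambda+1$, and call a knot $t_k$ \emph{rigid} if $a_k\notin G_k$.

\begin{definition}[good sketch]
A sketch is \emph{good} if it is
\begin{enumerate}
\item realizable;
\item \emph{covered}: whenever $t_k<t_0+c$ and $a\in G_k$, there are $j\leq k<l\leq m$ with $a_j=a_l=a$ and $t_l-t_j<1$;
\item \emph{sparse}: each interval $[t,t+1)$ contains at most $B$ rigid knots.
\end{enumerate}
\end{definition}

Let $a$ be a label and $v$ a view. We say that $T\subseteq\Phi$ \emph{precedes} $(a,v)$ if $T$ contains $\top$, respects $\neg$ and $\wedge$ within $\Phi$, and satisfies the following for formulas in $\Phi$:
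\begin{itemize}
\item $\alpha\U\beta\in T$ if and only if $a$ contains $(\beta,0)$, or both $(\alpha,0)$ and $(\alpha\U\beta,0)$;
\item for $1\leq r\leq 2c$, $\dia r\psi\in T$ if and only if $(\psi,r)\in v$.
\end{itemize}

\begin{lemma}[Extension]\label{extend}
Let $\sk$ be good, let $x<t_0$ and $v\in\Perm(x)$, and suppose that $T$ precedes $(a_0,v)$. Let $a$ be the union of $T\times\{0\}$ and the even part of $v$. If we put $\langle x,a,\varnothing\rangle$ in front of $\sk$, the result can be made good by enlarging at most one of the sets $G_k$.
\end{lemma}

\begin{proof}
Let $\sk'$ be the extended sketch. It is clearly covered. We have $u_{\sk'}=v\cup(T\times\{0\})$, and for $x-1<y<x$,
\[\Pi'(y)=\Pi(y),\qquad N'(y)=N(y)\cup(T\times\{1\}).\]
So a member of $\Seq(\sk')$ has terms $v_j\cup(T\times\{1\})$, where $v_j\in\Perm(y_j)$ and $x-1<y_1<\dots<y_\ell<x$. By Lemma \ref{realize} there is a word $w$ starting at $t_0$ with view $u_\sk$ at $t_0$, view $v$ at $x$, and view $v_j$ at each $y_j$.

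Form $w'$ by adding to $w$ an event at time $x$ carrying the variables in $T$. Truth at the old positions is unchanged. Since $T$ precedes $(a_0,v)$, induction on formulas shows that the members of $\Phi$ true at the new position are exactly those in $T$. Hence $w'$ has view $u_{\sk'}$ at $x$ and view $v_j\cup(T\times\{1\})$ at $y_j$. This shows that $\sk'$ is realizable.

It remains to restore sparseness. From now on, let $t_k$, $a_k$, $G_k$, $N$ and $\Perm$ refer to the extended sketch. If it is not sparse, then $(t_0,t_0+1)$ contains exactly $B$ rigid knots, and it suffices to make one of them non-rigid. As $B>C\Lambda$, two of them, $t_k<t_l$, have the same label and are such that $x^-=t_k-1$ and $x^+=t_l-1$ lie in one cell.

Add $a_k$ to $G_k$. The pair $k,l$ shows that the sketch remains covered. On $(t_0-1,t_0]$, a new view can become permitted only at points $y\in(t_k-1,t_{k+1}-1)\subseteq(x^-,x^+)$, and this view is
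\[N(y)\cup a_k^{+1}=N(x^-)\cup a_k^{+1}\in\Perm(x^-).\]
By Lemma \ref{saturate}, the sketch remains realizable.
\end{proof}

To \emph{delete} a knot $t_k$, where $k>0$, is to remove $\langle t_k,a_k,G_k\rangle$ and replace $G_{k-1}$ by $G_{k-1}\cup\{a_k\}\cup G_k$.

\begin{lemma}[Pruning]\label{prune}
There is $K$ such that every good sketch with more than $K$ knots has a knot whose deletion leaves a good sketch.
\end{lemma}

\begin{proof}
Put $C'=C+2(c+1)B$ and $K=(c+1)(2C'\Lambda+1)+1$. Let $\sk$ be good, with $m\geq K$. Deletion creates no rigid knots, so it always preserves sparseness.

If $t_{m-1}\geq t_0+c+1$, delete $t_m$. This does not affect $\Perm$, and $t_m$ is too late to be a witness for covering.

Otherwise $t_0,\dots,t_{m-1}$ lie in $[t_0,t_0+c+1)$. This interval contains at most $(c+1)B$ rigid knots. Refine the cells so that each point of $W$ congruent to one of these knots forms a cell by itself. There are now at most $C'$ cells. At most $c+1$ of $t_0,\dots,t_{m-1}$ are congruent to $t_0$, and each of the others has the form $x+e$ with $x\in W$ and $e\in\{1,\dots,c+1\}$. By the choice of $K$, there are $j<k<l$ and $e$ such that $a_j=a_k=a_l$ and the points $x^-=t_j-e$ and $x^+=t_l-e$ lie in one refined cell. In particular, $t_l-t_j<1$. Let $\sk'$ result from deleting $t_k$.

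\emph{The sketch $\sk'$ is covered.} Since $t_0+c\notin[t_j,t_l]$, the merged gap is subject to the condition only if both old gaps were. For labels other than $a_k$ the old witnesses still work. For the label $a_k$, the pair $j,l$ serves all gaps between $t_j$ and $t_l$. A gap to the left of $t_j$ which used $k$ as a witness can use $j$ instead, and a gap to the right of $t_l$ can use $l$.

\emph{The sketch $\sk'$ is realizable.} We check the hypotheses of Lemma \ref{saturate}. By (\ref{unit}), applied to $t_j<t_k<t_l$, we have $N'=N$. The set of knots and the function $A$ have changed only inside $(t_j,t_l)$, so the first hypothesis holds.

For the second, let $x^-<x<x^+$ and $\pi\in\Pi'(x)$. As $N$ is constant on the cell, it suffices to find $y\in(x^-,x^+)$ with $\pi\in\Pi(y)$. Call $y$ \emph{generic} if it is not congruent to any knot of $\sk$. All but finitely many points of $W$ are generic, and every number is clear for a generic point. So if $\pi=\varnothing$, any generic $y\in(x^-,x^+)$ will do.

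Otherwise $\pi=a^{+d}$, with $d\leq c$ and $a\in A'(x+d)$. By the definition of deletion, $a\in A(z+d)$ for some $z\in(x^-,x^+)$. Because of the way the cells were refined, $z+d$ is not a rigid knot. Hence $a\in A(y+d)$ for all $y$ slightly larger than $z$. Taking such a $y$ to be generic and below $x^+$, we get $\pi\in\Pi(y)$.
\end{proof}

\section{Fitting sketches to traces}\label{secfit}

We now return to the calculus. Suppose we are given a finite set of pairwise inconsistent formulas, called \emph{names}, and a $\Psi$-trace $\Gamma_0,\dots,\Gamma_n$ in which every position satisfies a name. Many positions may share a name.

In this section and the next, we apply (\ref{T}) only to formulas from a finite list which is determined by $\Phi$, $c$ and the set of names, and does not depend on the trace. We assume that $\Psi$ contains this list.

The \emph{label} of a position $j$ is
\[\lambda(j)=\{(\psi,2e):\psi\in\Phi,\ 0\leq e\leq c,\ j\Vdash\dia{2e}\psi\}.\]
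Suppose that $k$ is the first position after $j$ with the name $\nu$. Then $j\Vdash\neg\nu\U\nu$, so by $\mathsf{Split}$ there is $r\in\{1,\dots,2c+1\}$ with
\[j\Vdash\neg\nu\U_{R_r}\nu.\]
By (\ref{ord}) this $r$ is unique, and we denote it by $\delta(j,k)$. Let $\Vis(i)$ be the set of positions $k\geq i$ whose name does not occur at any $j$ with $i\leq j<k$.

\begin{definition}[fitting]
Let $P=\{i_0<\dots<i_m\}\subseteq\Vis(i)$, with $i_0=i$, and put $i_{m+1}=n+1$. A sketch $\langle t_k,a_k,G_k\rangle_{k\leq m}$ \emph{fits} $P$ if, for all $k\leq m$,
\begin{enumerate}
\item $a_k=\lambda(i_k)$,
\item $\lambda(j)\in G_k$ whenever $i_k<j<i_{k+1}$, and
\item $t_l-t_k\in R_{\delta(i_k,i_l)}$ whenever $k<l\leq m$.
\end{enumerate}
If some good sketch fits $P$, we say that $P$ is \emph{certified at} $i$.
\end{definition}

The next lemma is where the metric axioms do their work. It says that the preceding position can be given a time at which what it claims to see is permitted.

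\begin{lemma}\label{place}
Suppose that a good sketch fits $P$ as above and that $i>0$. Put $h=i-1$ and
\[v=\{(\psi,r):\psi\in\Phi,\ 1\leq r\leq2c,\ h\Vdash\dia r\psi\}.\]
Then there is $x<t_0$ such that $v\in\Perm(x)$ and $t_k-x\in R_{\delta(h,i_k)}$ for all $k\leq m$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be the name of $i_k$. Then $i_k$ is the first position after $h$ with this name, so $r_k=\delta(h,i_k)$ is defined.

\paragraph{1. Choosing $x$.} Let $k<l$, $I=R_{r_k}$ and $J=R_{r_l}$. Apply $\mathsf{Lin}$ at $h$ to $\neg\nu_k\U_I\nu_k$ and $\neg\nu_l\U_J\nu_l$. The first disjunct fails because the two names are inconsistent. The third fails by (\ref{T}), since it would put an occurrence of $\nu_l$ between $h$ and $i_k$. Thus the second holds, and (\ref{T}) gives
\[i_k\Vdash\neg\nu_l\U_{J-I}\nu_l.\]
The set $J-I$ is a union of regions. By $\mathsf{Split}$ and the uniqueness of $\delta$, it includes $R_{\delta(i_k,i_l)}$, and so it contains $t_l-t_k$. This means that the intervals
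\[E_k=\{x:t_k-x\in R_{r_k}\}\qquad(k\leq m)\]
meet pairwise. Finitely many non-empty intervals which meet pairwise have a common point, and we take this as $x$. Note that $x<t_0$ and $r_0\leq\dots\leq r_m$.

\paragraph{2. Locating witnesses.} We need two facts.
\begin{itemize}
\item[(a)] If $i_k\Vdash\chi$, then $h\Vdash\dia{r_k}\chi$.
\item[(b)] Suppose that $h\Vdash\dia r\chi$, where $1\leq r\leq2c$, and that $r$ is odd or differs from every $r_k$. Then there are $j>h$ and $t\in x+R_r$ with $j\Vdash\chi$ and $\lambda(j)\in A(t)$.
\end{itemize}

For (a), note that $h\nVdash\neg\nu_k\U(\nu_k\wedge\neg\chi)$ by (\ref{T}). So $\mathsf{Or}$ gives $h\Vdash\neg\nu_k\U_{R_{r_k}}(\nu_k\wedge\chi)$.

For (b), let $\nu^+$ be $\nu_l$ for the least $l$ with $r_l>r$, or $\bot$ if there is no such $l$. By (\ref{ord}), or trivially in the latter case,
\[h\Vdash\neg\nu^+\U_{R_r}(\chi\wedge\neg\nu^+).\]
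If some $r_k$ is less than $r$, let $\nu^-$ be $\nu_k$ for the greatest such $k$. A second use of (\ref{ord}) then gives
\[h\Vdash\neg\nu^-\U\big(\nu^-\wedge\neg\nu^+\U(\chi\wedge\neg\nu^+)\big).\]
Whether or not $\nu^-$ exists, (\ref{T}) provides $j>h$ with $j\Vdash\chi$ which lies after every $i_k$ with $r_k<r$ and before every $i_k$ with $r_k>r$.

If $j=i_k$ for some $k$, then $r_k=r$ and we take $t=t_k$. If not, then $i_k<j<i_{k+1}$ for some $k$, where $r_k\leq r$ and, if $k<m$, also $r\leq r_{k+1}$. Either $R_r$ is an open interval or these inequalities are strict. In both cases $x+R_r$ meets $(t_k,t_{k+1})$, and $\lambda(j)\in G_k$. This proves (b).

\paragraph{3. The odd part of $v$ is $N(x)$.} By (a), $N(x)\subseteq v$. Conversely, let $(\psi,r)\in v$ with $r$ odd. By (b), there are $t\in x+R_r$ and $a\in A(t)$ with $(\psi,0)\in a$. We have $t<t_0+c$. So if $t$ is not a knot, covering puts it between two knots with label $a$ which are less than one unit apart. By (\ref{unit}), $x+R_r$ contains a knot with label $a$ in any case, and hence $(\psi,r)\in N(x)$.

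\paragraph{4. The even part $\pi$ of $v$ lies in $\Pi(x)$.} Suppose first that $h\nVdash\dia{2d}\top$ for all $d\in\{1,\dots,c\}$. Then $\pi=\varnothing$, and by (a) the number $c+1$ is clear for $x$, so we are done.

Otherwise, take the least $d\geq1$ with $h\Vdash\dia{2d}\top$. By (a), $d$ is clear for $x$. For $0\leq e\leq c-d$ we have
\[\vdash_0\dia{2d+2e}\psi\to[2d]\dia{2e}\psi,\qquad\vdash_0\neg\dia{2d+2e}\psi\to[2d]\neg\dia{2e}\psi.\]
The second formula follows from $\mathsf{Sum}$, or is trivial if $e=0$. For the first, $\mathsf{Lin}$ shows that $\dia{2d}\neg\dia{2e}\psi\wedge\dia{2d+2e}\psi$ implies $\dia{2d}(\neg\dia{2e}\psi\wedge\dia{2e}\psi)$, which is refutable.

Let $\chi$ be the conjunction, over $\psi\in\Phi$ and $0\leq e\leq c-d$, of $\dia{2e}\psi$ if $(\psi,2d+2e)\in\pi$ and of its negation otherwise. Then $h\Vdash[2d]\chi$, and hence $h\Vdash\dia{2d}\chi$. By the minimality of $d$, any $j$ with $j\Vdash\chi$ has $\lambda(j)^{+d}=\pi$.

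It remains to find such a $j$ with $\lambda(j)\in A(x+d)$. If $r_k=2d$ for some $k$, then $t_k=x+d$, and (a) applied to $\neg\chi$ shows that we may take $j=i_k$. If not, (b) supplies $j$.
\end{proof}

\begin{prop}\label{cert}
Certified sets have the following properties.
\begin{enumerate}
\item The set $\{n\}$ is certified at $n$.
\item If $P$ is certified at $i>0$ and no element of $P$ has the same name as $i-1$, then $P\cup\{i-1\}$ is certified at $i-1$.
\item If $P$ is certified at $i$, so is some subset of $P$ with at most $K$ elements.
\item If some set is certified at $i$, there is a timed word whose first position satisfies all of $\Phi\cap\Gamma_i$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Put $T=\Phi\cap\Gamma_n$. Since $n\nVdash\Diamond\top$, no formula $\alpha\U_I\beta$ lies in $\Gamma_n$, and $\lambda(n)=T\times\{0\}$. Consider the sketch whose only entry is $\langle0,\lambda(n),\varnothing\rangle$. It is covered and sparse, and the only view it permits in its window is $T\times\{1\}$. The word with a single event, carrying the variables in $T$, shows that it is realizable.

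2. The hypothesis on names gives $P\cup\{i-1\}\subseteq\Vis(i-1)$. Take $x$ and $v$ from Lemma \ref{place}. By (\ref{T}), the set $T=\Phi\cap\Gamma_{i-1}$ precedes $(\lambda(i),v)$. The label $a$ of Lemma \ref{extend} is then $\lambda(i-1)$, so the good sketch given by that lemma fits $P\cup\{i-1\}$.

3. If a sketch fits $P$, then deleting $t_k$ gives a sketch which fits $P\setminus\{i_k\}$. Apply Lemma \ref{prune} repeatedly.

4. Apply Lemma \ref{realize} with $\ell=0$.
\end{proof}

\section{Naming formulas}\label{secname}

By Proposition \ref{cert}, we can travel from $n$ down to $0$ as long as we never meet a name which is still in use. At most $K$ names need to be in use at a time, so there should be room to choose new ones. We now use two fresh variables to arrange this. The variable $b$ cuts the trace into blocks, and the values of $q$ on each block spell out a color for the block on its left.

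Choose $L\geq2$ with $2^L>K+1$. A \emph{color} is a sequence $z=(z_1,\dots,z_L)\in\{0,1\}^L$. For $0\leq d<L$ and each color $z$, put
\[O_d=\X^db\wedge\bigwedge_{0\leq e<d}\neg\X^eb,\qquad\nu_{d,z}=O_d\wedge\bigwedge_{z_s=1}\X^{d+s}q\wedge\bigwedge_{z_s=0}\neg\X^{d+s}q.\]
The formulas $\nu_{d,z}$ are pairwise inconsistent, and they will be our names. We say that a position with the name $\nu_{d,z}$ \emph{has color} $z$. Let
\[\Def_b=\Box^+\Big(b\leftrightarrow\bigwedge_{0<s<L}\neg\X^sb\Big).\]

Suppose that $0\Vdash\Def_b$. Then $j\Vdash b$ exactly when $L$ divides $n-j$, so $j\Vdash O_d$ exactly when $n-j\equiv d\pmod L$. In particular, every position has a name. The \emph{blocks} are the non-empty sets of the form
\[Q_s=\{j\geq0:sL\leq n-j<(s+1)L\},\]
and we write $f_s=\min Q_s$. Thus $Q_0$ is the rightmost block, and all blocks except perhaps the leftmost have $L$ elements.

Let $\code(i)$ be the color listing the truth values of $q,\X q,\dots,\X^{L-1}q$ at $i$. Positions in the same block have distinct names but the same color. This color is $(0,\dots,0)$ for $Q_0$, and $\code(f_s)$ for $Q_{s+1}$.

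\begin{definition}[profile]
Let $\Vis(i)=\{j_0<\dots<j_m\}$ and $j_{m+1}=n+1$. The \emph{profile} of $i$ is the record consisting of
\begin{itemize}
\item the name and the label of $j_k$, for each $k\leq m$;
\item the set $\{\lambda(j):j_k<j<j_{k+1}\}$, for each $k\leq m$;
\item the number $\delta(j_k,j_l)$, for each $k<l\leq m$;
\item the color $\code(i)$.
\end{itemize}
\end{definition}

Since $m$ is less than the number of names, there are finitely many records of this form.

\begin{lemma}\label{profile}
For each such record $\mathfrak p$ there is a formula $\chi_{\mathfrak p}$, independent of the trace, such that $i\Vdash\chi_{\mathfrak p}$ if and only if $\mathfrak p$ is the profile of $i$.
\end{lemma}

\begin{proof}
Having the label $a$ is expressed by a Boolean combination $\lambda_a$ of formulas $\dia{2e}\psi$. The formula
\[\first(\nu,\chi)=(\nu\wedge\chi)\vee\big(\neg\nu\wedge\neg\nu\U(\nu\wedge\chi)\big)\]
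says at $i$ that $\Vis(i)$ has an element named $\nu$, and that this element satisfies $\chi$. So we can say which names occur in $\Vis(i)$, and with which labels. Of two distinct names $\nu,\nu'$ which occur, $\nu$ comes first exactly when $i\Vdash\nu\vee(\neg\nu'\wedge\neg\nu'\U\nu)$.

If $j_k<j_l$ have the names $\nu,\nu'$, then $\first(\nu,\neg\nu'\U_{R_r}\nu')$ says that $\delta(j_k,j_l)=r$, and $\first(\nu,\neg\nu'\U(\lambda_a\wedge\neg\nu'))$ says that the label $a$ occurs strictly between them. For labels occurring after $j_m$ we use $\bot$ in place of $\nu'$. Finally, $\code(i)$ is described by the formulas $\X^sq$.
\end{proof}

Call $P$ \emph{safe at} $i$ if it is certified at $i$, has at most $K$ elements, and contains no position of color $\code(i)$. If we identify subsets of $\Vis(i)$ with sets of indices $k\leq m$, then whether $P$ is safe depends only on the profile of $i$. Indeed, the profile supplies all the data mentioned in the definition of fitting.

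For each record $\mathfrak p$ which admits a safe set, fix one, $P_{\mathfrak p}$. Fix also a color $z(\mathfrak p)$ which differs from the code recorded in $\mathfrak p$ and from the colors of all elements of $P_{\mathfrak p}$. This is possible because $2^L>K+1$. For the other records, choose $z(\mathfrak p)$ arbitrarily. Now put
\[\zeta_s=\bigvee\{\chi_{\mathfrak p}:z(\mathfrak p)_s=1\},\qquad\Def_q=\Box^+\Big(q\leftrightarrow\bigvee_{0\leq d<L}\big(O_d\wedge\neg\X^{d+1}\neg\zeta_{L-d}\big)\Big).\]

\begin{prop}\label{named}
If $0\Vdash\Def_b\wedge\Def_q$, then some set is certified at $0$.
\end{prop}

\begin{proof}
In a block with $L$ elements, the position satisfying $O_d$ is the $(L-d)$-th from the left. From there, $\X^{d+1}$ leads to the first position of the block on the right, if there is one. So $\Def_q$ makes $q$ hold throughout $Q_0$. It also ensures that, whenever $Q_{s+1}$ has $L$ elements,
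\begin{equation}\label{codeeq}
\code(f_{s+1})=z(\mathfrak p),\qquad\text{where $\mathfrak p$ is the profile of $f_s$.}
\end{equation}
We show by induction that, for each block $Q_s$, some set is certified at $f_s$, and that it can be taken to be safe if $Q_s$ has $L$ elements. This suffices, as the leftmost block begins at $0$.

The positions in $Q_0$ have distinct names. By Proposition \ref{cert}.1--3, some subset of $Q_0$ with at most $K$ elements is certified at $f_0$. Its elements have color $(0,\dots,0)$, whereas $\code(f_0)=(1,\dots,1)$ if $Q_0$ has $L$ elements.

Now suppose that $Q_{s+1}$ is a block. Then $Q_s$ has $L$ elements, so by the induction hypothesis the profile $\mathfrak p$ of $f_s$ admits a safe set. The positions in $Q_{s+1}$ have distinct names, and their color $\code(f_s)$ does not occur in $P_{\mathfrak p}$. Repeated use of Proposition \ref{cert}.2 shows that $Q_{s+1}\cup P_{\mathfrak p}$ is certified at $f_{s+1}$, and by Proposition \ref{cert}.3 so is a subset with at most $K$ elements. No element of this subset has color $z(\mathfrak p)$. By (\ref{codeeq}), it is safe if $Q_{s+1}$ has $L$ elements.
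\end{proof}

\section{Completeness}\label{seccomp}

We can now put the pieces together.

\begin{theorem}[Completeness]\label{complete}
A formula $\varphi$ is valid over finite timed words if and only if $\vdash\varphi$. Moreover, a valid formula of $\mathsf L_c$ has a derivation which lies within $\mathsf L_c$ and uses $\mathsf{Diag}$ only in its last two steps.
\end{theorem}

\begin{proof}
Soundness is Proposition \ref{sound}. Let $\varphi\in\mathsf L_c$ be valid. By Lemma \ref{normal}, $\neg\varphi$ is $\vdash_0$-equivalent to a normal formula $\psi$. Let $\Phi$ consist of $\top$ and the subformulas of $\psi$, and construct $\Def_b$ and $\Def_q$ from distinct variables $b,q$ which occur in neither $\varphi$ nor $\psi$.

Suppose that $\chi=\psi\wedge\Def_b\wedge\Def_q$ is consistent. Let $\Psi$ be a finite set, closed under subformulas, which contains $\chi$ and the list of formulas required in Sections \ref{secfit} and \ref{secname}. By Lemma \ref{trace} there is a $\Psi$-trace with $0\Vdash\chi$. By Propositions \ref{named} and \ref{cert}.4, some timed word satisfies $\psi$, contradicting the validity of $\varphi$. Therefore
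\[\vdash_0\Def_q\to(\Def_b\to\varphi).\]
In each of the two definitions, the variable being defined occurs on the right only under $\X$. Also, $q$ does not occur in $\Def_b\to\varphi$. One application of $\mathsf{Diag}$ gives $\Def_b\to\varphi$, and another gives $\varphi$.
\end{proof}

Since $\mathsf L_c$ has finitely many constraints, its valid formulas are axiomatized by finitely many schemes together with $\mathsf{MP}$, $\mathsf{Nec}$ and $\mathsf{Diag}$. The calculus also remains sound and complete if constraints may have rational endpoints, since multiplying all constraints by a positive rational preserves both validity and derivability.

\section{The need for diagonalization}\label{secneg}

By an \emph{ordinary rule} we mean a pair of formulas $\alpha/\beta$ such that, in every timed word where $\alpha$ holds at all positions, so does $\beta$. Such a rule may be used in all of its substitution instances. This covers valid axioms (take $\alpha=\top$), rules with several premises (take their conjunction), necessitation, and the usual induction rules.

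For $n\geq2$, let $\sigma_n\in\mathsf L_1$ be the formula
\begin{multline*}
\Diamond_{(0,1)}p\wedge\bigwedge_{0<s<n}\neg\X^sp\wedge\Box^+\big(\Diamond_{[1,\infty)}\top\to\Diamond_{\{1\}}\top\big)\\
\to\Diamond^+\big(\neg\Diamond_{[1,\infty)}\top\wedge\X^n\top\big).
\end{multline*}
This formula is valid. If its antecedent holds at time $\tau$, there are at least $n+1$ events in $[\tau,\tau+1)$. Each of them is repeated at unit intervals until it comes within less than one unit of the last event. This gives $n+1$ distinct events so close to the end, and the earliest of them witnesses the consequent.

We shall refute $\sigma_n$ in an infinite structure $\mathfrak M_n$. It consists of a \emph{left part}, ordered like $\mathbb N$, followed by a \emph{right part}, ordered like the negative integers. Positions are evenly spaced, at distance $1/(n+1)$ in the left part and $1/n$ in the right part. The distance from a left position to a right position is $\infty$, which we regard as belonging to exactly the unbounded constraints. Formulas are evaluated by the same clauses as in timed words. A valuation is \emph{admissible} if each variable holds on a finite or cofinite set.

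\begin{lemma}\label{nonstandard}
Under an admissible valuation on $\mathfrak M_n$, every formula holds on a finite or cofinite set, and every axiom of Section \ref{secax} holds everywhere. Some admissible valuation refutes $\sigma_n$.
\end{lemma}

\begin{proof}
For the first claim we use induction, and consider $\alpha\U_I\beta$. We identify formulas with their truth sets and disregard finitely many positions. If $\alpha$ and $\beta$ are cofinite, the formula is true. If only $\beta$ is cofinite, it is true exactly when $(0,1)\subseteq I$. If $\beta$ is finite, it is false unless $\alpha$ is cofinite and $I$ is unbounded. In that case it is true exactly when some right position satisfies $\beta$ and all earlier right positions satisfy $\alpha$. In each case the value does not depend on the position.

A non-empty finite or cofinite subset of $\mathfrak M_n$ has a greatest element, which gives $\mathsf{Fin}$. Each position but the last has an immediate successor, which gives $\mathsf{Fix}$. For $\mathsf{Lin}$ we need to know that, if $i<j<k$ and the distances from $i$ to $j$ and to $k$ lie in $I$ and $J$ respectively, then the distance from $j$ to $k$ lies in $J-I$. This is clear if all three distances are finite. If $k$ alone lies in the right part, then $J$ is unbounded, and so is $J-I$. If $i$ alone lies in the left part, then $I$ and $J$ are unbounded and $J-I=(0,\infty)$. The other axioms are immediate.

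Finally, let $p$ hold only at position $n$ of the left part. The antecedent of $\sigma_n$ holds at position $0$. The consequent fails, since only the last $n$ positions satisfy $\neg\Diamond_{[1,\infty)}\top$.
\end{proof}

Say that $\mathfrak M_n$ \emph{respects} $\alpha/\beta$ if every admissible valuation which makes $\alpha$ true everywhere does the same for $\beta$.

\begin{lemma}\label{glue}
Each ordinary rule is respected by all but finitely many $\mathfrak M_n$.
\end{lemma}

\begin{proof}
Let the rule be $\alpha/\beta$, with $\alpha,\beta\in\mathsf L_c$. By Lemmas \ref{normal} and \ref{nonstandard}, we may assume that both formulas are normal. Let $\Theta$ be the set of their subformulas.

Suppose that, for infinitely many $n$, some admissible valuation on $\mathfrak M_n$ makes $\alpha$ true everywhere and $\beta$ false somewhere. The failure must occur in the left part, because the suffix beginning at a right position is a timed word. Let $\Theta_n$ be the set of members of $\Theta$ which hold on a cofinite set, and choose $n<m$ with $\Theta_n=\Theta_m$.

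We build a timed word $w$ from a beginning of $\mathfrak M_n$ and an end of $\mathfrak M_m$. Give the left positions of $\mathfrak M_n$ consecutive multiples of $1/(n+1)$ as times. Place time $0$ so late that $\beta$ fails at a negative time, and that every left position with time at least $-1$ satisfies exactly $\Theta_n$ among the formulas of $\Theta$. The positions with negative times form the first half of $w$.

Since $m\geq n+1$, there is a retiming $f$ with $f(0)=0$ and $f(\frac1m\mathbb Z)\supseteq\frac1{n+1}\mathbb Z$. The second half of $w$ is a finite suffix of $\mathfrak M_m$, placed at the times $f(0),f(1/m),f(2/m),\dots$. Take it so long that it extends beyond time $c$, and that its positions with times at most $c$ satisfy exactly $\Theta_m$ in $\mathfrak M_m$.

We claim that each position of $w$ satisfies the same members of $\Theta$ as in the structure it came from. This is clear for the second half. For the first half we use induction on formulas, the atomic and Boolean cases being trivial. For $\gamma\U\eta$, the positions at time $0$ in $w$ and in $\mathfrak M_n$ agree on $\Theta$, and we work leftwards using $\mathsf{Fix}$. For $\dia r\psi$ at a time $t<0$, there are two cases. If $t+R_r$ lies below $0$, it contains the same positions in both structures. Otherwise $t+R_r\subseteq[-1,c]$. Then in both structures it contains a position, since it contains a multiple of $1/(n+1)$, and each position it contains satisfies $\psi$ if and only if $\psi\in\Theta_n$. This proves the claim.

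So $\alpha$ holds throughout $w$ while $\beta$ does not, which is impossible for an ordinary rule.
\end{proof}

\begin{theorem}\label{nonfin}
No extension of $\vdash_0$ by finitely many ordinary rules derives all valid formulas of $\mathsf L_1$. In particular, there is no $c\geq1$ for which the valid formulas of $\mathsf L_c$ can be axiomatized by finitely many ordinary rules.
\end{theorem}

\begin{proof}
By Lemma \ref{glue}, some $\mathfrak M_n$ respects all of the added rules. By the first claim of Lemma \ref{nonstandard}, it also respects their substitution instances. It validates the axioms, and it clearly respects $\mathsf{MP}$ and $\mathsf{Nec}$. Hence every derivable formula holds throughout $\mathfrak M_n$ under all admissible valuations, and $\sigma_n$ is not derivable.
\end{proof}

\section{Conclusions and future work}\label{secconc}

Despite the complexity of its decision problem, $\MTL$ over finite timed words rests on very few facts about distance, namely $\mathsf{Split}$, $\mathsf{Sum}$ and $\mathsf{Lin}$. What the language lacks is a way to state the invariants needed for induction, and two recursive definitions are enough to supply them.

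Three questions are left open. First, Theorem \ref{nonfin} does not exclude replacing $\mathsf{Diag}$ by an infinite family of axioms, such as a scheme whose constraints are parameters. We do not know whether there is a natural family of this kind.

Second, we have not treated words with simultaneous events, which are allowed in \cite{ow}. Step 4 of Lemma \ref{place} uses the fact that at most one event lies at a given distance, and further axioms seem to be needed without it.

Finally, although $\MTL$ is undecidable over infinite words, model checking for its safety fragment is decidable \cite{ow}. Since violations of safety properties are witnessed by finite prefixes, sketches may also lead to a complete calculus for verifying such properties.

\begin{thebibliography}{99}

\bibitem{abdulla}
P.A. Abdulla, A.~Collomb-Annichini, A.~Bouajjani, and B.~Jonsson.
\newblock Using forward reachability analysis for verification of lossy channel systems.
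\newblock {\em Formal Methods in System Design}, 25(1):39--65, 2004.

\bibitem{ad}
R.~Alur and D.L. Dill.
\newblock A theory of timed automata.
\newblock {\em Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{afh}
R.~Alur, T.~Feder, and T.A. Henzinger.
\newblock The benefits of relaxing punctuality.
\newblock {\em Journal of the ACM}, 43(1):116--146, 1996.

\bibitem{bm}
S.~Baratella and A.~Masini.
\newblock An infinitary variant of metric temporal logic over dense time domains.
\newblock {\em Mathematical Logic Quarterly}, 50(3):249--257, 2004.

\bibitem{burgess}
J.P. Burgess.
\newblock Axioms for tense logic I: ``Since'' and ``until''.
\newblock {\em Notre Dame Journal of Formal Logic}, 23(4):367--374, 1982.

\bibitem{dtl}
D.~Fern\'andez-Duque.
\newblock A sound and complete axiomatization for dynamic topological logic.
\newblock {\em Journal of Symbolic Logic}, 77(3):947--969, 2012.

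\bibitem{half}
T.A. Henzinger.
\newblock Half-order modal logic: How to prove real-time properties.
\newblock In {\em Proceedings of PODC}, pages 281--296. ACM, 1990.

\bibitem{higman}
G.~Higman.
\newblock Ordering by divisibility in abstract algebras.
\newblock {\em Proceedings of the London Mathematical Society (3)}, 2:326--336, 1952.

\bibitem{koymans}
R.~Koymans.
\newblock Specifying real-time properties with metric temporal logic.
\newblock {\em Real-Time Systems}, 2(4):255--299, 1990.

\bibitem{lw}
S.~Lasota and I.~Walukiewicz.
\newblock Alternating timed automata.
\newblock {\em ACM Transactions on Computational Logic}, 9(2), 2008.

\bibitem{lp}
O.~Lichtenstein and A.~Pnueli.
\newblock Propositional temporal logics: Decidability and completeness.
\newblock {\em Logic Journal of the IGPL}, 8(1):55--85, 2000.

\bibitem{mdr}
A.~Montanari and M.~de~Rijke.
\newblock Two-sorted metric temporal logics.
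\newblock {\em Theoretical Computer Science}, 183:187--214, 1997.

\bibitem{faulty}
J.~Ouaknine and J.~Worrell.
\newblock On metric temporal logic and faulty Turing machines.
\newblock In {\em Proceedings of FoSSaCS}, LNCS 3921, pages 217--230. Springer, 2006.

\bibitem{ow}
J.~Ouaknine and J.~Worrell.
\newblock On the decidability and complexity of metric temporal logic over finite words.
\newblock {\em Logical Methods in Computer Science}, 3(1), 2007.
\newblock Preliminary version in LICS 2005.

\bibitem{reynolds}
M.~Reynolds.
\newblock An axiomatization of full computation tree logic.
\newblock {\em Journal of Symbolic Logic}, 66(3):1011--1057, 2001.

\bibitem{srh}
P.-Y. Schobbens, J.-F. Raskin, and T.A. Henzinger.
\newblock Axioms for real-time logics.
\newblock {\em Theoretical Computer Science}, 274(1--2):151--182, 2002.

\bibitem{simon}
I.~Simon.
\newblock Piecewise testable events.
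\newblock In {\em Automata Theory and Formal Languages}, LNCS 33, pages 214--222. Springer, 1975.

\bibitem{smorynski}
C.~Smory\'nski.
\newblock {\em Self-Reference and Modal Logic}.
\newblock Springer, 1985.

\end{thebibliography}

\end{document}
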